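\documentclass{article}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\DL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf i}
\newcommand{\1}{\mathbf 1}

\begin{document}
\title{Self-similar populations in space, coalescing polymers, and KPZ genealogies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Siri-J\'egousse and Wences constructed self-similar measure-valued populations whose genealogies become $\Lambda$-coalescents after a Lamperti time change. They asked whether other self-similar populations call for a new genealogical model. We show that they do, and that such a model comes from the Kardar--Parisi--Zhang universality class. We study a neutral population on the line whose individuals reproduce at a rate proportional to the local density. Conditionally on this density, the population is dual to a system of coalescing directed polymers. We prove that on time scale $T$ and space scale $T^{2/3}$ the genealogy of any finite sample, merger times included, converges to the geodesic tree of the directed landscape. This holds both for finite populations and at equilibrium. In particular, individuals at distance $d$ have a common ancestor at a time of order $d^{3/2}$, instead of the classical $d^2$, and the genealogy is asymptotically a function of the demographic history alone.
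\end{abstract}

\section{Introduction and main results}

Consider a neutral population, described by a finite measure $\mu_t$ on a space of types, whose individuals branch critically at a rate proportional to the total mass $\|\mu_t\|$. Its generator is
\begin{equation}\label{eq:meanfield}
\mathbf G F(\mu)=\tfrac12\|\mu\|\int\mu(da)\,F''(\mu;a,a).
\end{equation}
Multiplying the initial state by a constant multiplies the whole trajectory by that constant, so the process is self-similar of index $0$. Its mass is a geometric Brownian motion and its genealogy is Kingman's coalescent.

This is the simplest of the populations introduced by Siri-J\'egousse and Wences \cite{SW}. They extended the Lamperti transformation to infinite dimensions, which reduces self-similar processes of any index to those of index $0$. They also built self-similar populations whose time-changed frequencies are dual to general $\Lambda$-coalescents, extending results of \cite{Perkins,les7} on stable branching. They left open whether the genealogies of other self-similar measure-valued processes require a model beyond the $\Lambda$- and $\Xi$-coalescents \cite{Schweinsberg}.

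We answer this question by letting the individuals move as Brownian motions on $\R$, and by replacing the total mass in \eqref{eq:meanfield} with the local density. If $u_i(t,x)$ is the density of type $i\in\{1,\dots,k\}$, the resulting dynamics are
\begin{equation}\label{eq:model1}
\partial_tu_i=\tfrac12\partial_x^2u_i+\sqrt{u\,u_i}\;\dot W_i,\qquad u=u_1+\dots+u_k,
\end{equation}
with independent space-time white noises $\dot W_i$. We allow an arbitrary strength $c>0$ of genetic drift and study
\begin{equation}\label{eq:model}
\partial_tu_i=\tfrac12\partial_x^2u_i+u_i\dot W+\sum_{j\ne i}\sqrt{c\,u_iu_j}\;\dot W_{ij}.
\end{equation}
Here $W$ and $(W_{ij})_{i<j}$ are independent white noises, and $W_{ji}=-W_{ij}$. For $c=1$, equations \eqref{eq:model1} and \eqref{eq:model} have the same covariations. Summing over the types shows that $u$ solves the stochastic heat equation
\begin{equation}\label{eq:SHE}
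\partial_tu=\tfrac12\partial_x^2u+u\dot W ,
\end{equation}
so that $\log u$ solves the Kardar--Parisi--Zhang (KPZ) equation. We write $Z(s,x;t,y)$ for the Green's function of \eqref{eq:SHE}, and $p_i=u_i/u$ for the local frequencies.

\begin{definition}[Genealogy]\label{def:gen}
Condition on $W$ and on the initial state. An \emph{ancestral path} from $(t,y)$ is the continuous Markov process $(X_r)_{0\le r\le t}$ with $X_0=y$ whose transition density from $x$ at time $r$ to $z$ at time $r'>r$ is
\[
Z(t-r',z;t-r,x)\,\frac{u(t-r',z)}{u(t-r,x)}.
\]
Take conditionally independent ancestral paths $X^1,\dots,X^n$ from $(t,y_1),\dots,(t,y_n)$, with intersection local times $\ell^{ab}_r=\int_0^r\delta(X^a_v-X^b_v)\,dv$. Let $(\Pi_r)$ be the process of partitions of $\{1,\dots,n\}$ that starts from singletons, and in which the blocks with least elements $a$ and $b$ merge at rate $c\,d\ell^{ab}_r$. Write $\Pi_r(j)$ for the least element of the block of $j$. The $j$-th \emph{lineage} is $\Gamma^j_r=X_r^{\Pi_r(j)}$, and $(\Gamma,\Pi)$ is the \emph{genealogy} of the sample.
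\end{definition}

Ancestral paths are the continuum directed polymers of \cite{AKQ}. The name ``genealogy'' is justified by a duality which, like that of \cite{SW}, keeps track of the population size. By a solution of \eqref{eq:model} we mean a continuous nonnegative mild solution such that, for each $a>0$, $\sup_xe^{-a|x|}u(t,x)$ is locally bounded in $t$.

\begin{theorem}[Duality]\label{th:duality}
Let $u_1(0,\cdot),\dots,u_k(0,\cdot)$ be continuous and nonnegative, not all zero, with $\sup_xe^{-a|x|}u(0,x)<\infty$ for each $a>0$. Then \eqref{eq:model} has a solution, unique in law, which is a self-similar Markov process of index $0$. For every $f\colon\{1,\dots,k\}^n\to\R$ and $t>0$,
\begin{equation}\label{eq:duality}
\E\Big[\sum_{\bi}f(\bi)\prod_{j=1}^np_{i_j}(t,y_j)\,\Big|\,W\Big]
=\E\Big[\sum_{\bi}f(i_{\Pi_t(1)},\dots,i_{\Pi_t(n)})\prod_{j=1}^np_{i_j}(0,X^j_t)\,\Big|\,W\Big].
\end{equation}
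\end{theorem}

In words, each block of $\Pi_t$ inherits a type drawn from the initial frequencies at the location of its ancestor. When $u(0,\cdot)$ has compact support, the population is a finite measure on $\R\times\{1,\dots,k\}$. The time change of \cite{SW} then gives it any other index of self-similarity, and Definition \ref{def:gen} is its genealogy on the Lamperti clock.

Our main result identifies this genealogy at large scales. The limit is built from the directed landscape $\DL$ of Dauvergne, Ortmann and Vir\'ag \cite{DOV}, recalled in section \ref{sec:DL}. We consider two situations.
\begin{description}
\item[(F) Finite population.] The density $u(0,\cdot)$ is fixed and has compact support, and the sample is taken at time $T$. We set $s_*=1$, and let $\gamma_y(s)$ be the position at time $-s$ of the geodesic of $\DL$ from the time-space point $(-1,0)$ to $(0,y)$.
\item[(E) Equilibrium.] The profile $\log u(0,\cdot)$ is a two-sided standard Brownian motion, independent of the noises. The law of its increments is preserved by \eqref{eq:SHE}. Hence the genealogy over the last $r$ units of time has the same law for all sampling times $t\ge r$, and it is defined for all $r\ge0$. We set $s_*=\infty$, and let $\gamma_y(s)$ be the position at time $-s$ of the semi-infinite geodesic of $\DL$ that ends at $(0,y)$ and has asymptotic direction $0$.
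\end{description}
In both cases, geodesics that meet stay together. Throughout the paper
\[
L=L_T=2^{1/3}T^{2/3}.
\]

\begin{theorem}[KPZ genealogy]\label{th:main}
Assume (F) or (E). Let $c>0$, and sample $n$ individuals at positions $Ly_1,\dots,Ly_n$, not necessarily distinct. Let $\Pi^\infty_s$ be the partition in which $i$ and $j$ share a block if and only if $\gamma_{y_i}(s)=\gamma_{y_j}(s)$. Then, as $T\to\infty$,
\[
\big(L^{-1}\Gamma^1_{sT},\dots,L^{-1}\Gamma^n_{sT},\Pi_{sT}\big)_{0<s<s_*}\ \Longrightarrow\ \big(\gamma_{y_1}(s),\dots,\gamma_{y_n}(s),\Pi^\infty_s\big)_{0<s<s_*}
\]
in the sense of finite-dimensional distributions. Jointly with this, the pairwise coalescence times, divided by $T$ and truncated at $s_*$, converge to the meeting times of the geodesics.

Moreover, finitely many copies of the genealogy that are conditionally independent given the total density converge jointly to one and the same limit tree.
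\end{theorem}

The limit does not depend on $c$. By the last statement, all the large-scale randomness of the genealogy comes from the demography. This is the opposite of what happens for \eqref{eq:meanfield}, where the genealogy on the Lamperti clock is independent of the total mass.

\begin{corollary}\label{cor:main}
Assume (E).
\begin{enumerate}[label=\roman*)]
\item Let $\tau_d$ be the coalescence time of two individuals at distance $d$. As $d\to\infty$, $d^{-3/2}\tau_d$ converges in law to a variable with values in $(0,\infty)$. There is also $c_0>0$ such that $\P(\tau_d>t)\ge c_0\,d\,t^{-2/3}$ whenever $t\ge1$ and $0<d\le t^{2/3}$.
\item A well-mixed population segregates into sectors. Suppose that $p_i(0,\cdot)\equiv\theta_i$. Give independent types with law $\theta$ to the blocks of $\Pi^\infty_1$, and let $C_j$ be the type of the block of $j$. Then $(p_i(T,Ly_j))_{i,j}$ converges in law to $(\1_{C_j=i})_{i,j}$.
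\item There are $n$ and a probability density on $\R$ such that, when $y_1,\dots,y_n$ are drawn independently from it, the exchangeable process $\Pi^\infty$ does not visit its partitions according to the jump chain of any $\Xi$-coalescent. In particular, no continuous and strictly increasing time change turns it into a $\Xi$-coalescent.
\end{enumerate}
\end{corollary}

Spatial structure alone already produces genealogies that are not $\Xi$-coalescents. At constant density, however, they remain diffusive. In the stepping stone model on the line the lineages are Brownian motions that coalesce at a rate given by their local time \cite{Shiga88}, and $\tau_d$ is of order $d^2$; see \cite{GSW} for the associated genealogical process. Theorem \ref{th:main} shows that self-similar density fluctuations change the universality class.

KPZ behaviour of genetic sectors has been predicted, and observed in expanding microbial colonies \cite{Saito,HHRN}. Trees of directed polymers were compared with genealogies in \cite{BDS}. Lineages in a population of varying density were studied in \cite{HN,EKLRT}, and competition interfaces of last-passage growth in \cite{FP}. We do not know of an earlier proof of a KPZ scaling limit for the genealogy of a Fleming--Viot type population.

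The convergence of a single ancestral path follows from Wu's theorem \cite{Wu}; see \cite{DZtight,Wu} for point-to-point polymers. The difficulty lies in the mergers. Convergence to the landscape locates a path only up to $o(T^{2/3})$, whereas genetic drift acts at distance zero. Two lineages could therefore follow the same geodesic without ever merging. Our main estimate, Proposition \ref{prop:key}, rules this out for arbitrary initial profiles of width $O(T^{2/3})$.

Its proof builds on three existing ideas. The first is the comparison of profiles with a pair of stationary solutions, as in \cite{BBS}. The second is the use of random walk estimates for these profiles to bound coalescence probabilities, as was done for the inverse-gamma polymer in \cite{RSS}. The third is the localization of a Brownian Gibbs measure around its maximum, as in \cite{DZloc}. We combine them through Burke's property, which makes three separate requirements for a mesoscopic gap independent of one another.

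Some questions remain. We do not prove an upper bound matching the tail in Corollary \ref{cor:main} i). Nor do we treat local versions of the $\Lambda$-reproduction events of \cite{SW}.

\medskip
\noindent{\bf Structure of the manuscript:} section \ref{sec:prelim} states the results that we use on the heat equation and on the landscape. Theorem \ref{th:duality} is proved in section \ref{sec:duality}. Section \ref{sec:tech} contains four technical lemmas, which lead to the main estimate in section \ref{sec:key}. Theorem \ref{th:main} and Corollary \ref{cor:main} are proved in section \ref{sec:conv}.

\medskip
\noindent{\bf Notation:} $g_t$ is the centred Gaussian density of variance $t$. The symbols $\P$ and $\E$ average over all sources of randomness. The \emph{environment} is the pair formed by $W$ and the initial density, and $Q$ is the conditional law of ancestral paths given the environment. Constants $C$ may change from line to line but never depend on $T$.

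\section{Preliminary objects of study}\label{sec:prelim}

\subsection{The stochastic heat equation and the polymer}

The following facts can be found in \cite{AKQ,AJRS}. The function $Z(s,x;t,y)$ is continuous and strictly positive on $\{s<t\}$. It depends only on the noise in $(s,t]$ and satisfies the Chapman--Kolmogorov equation. Also $u(t,y)=\int u(s,x)Z(s,x;t,y)\,dx$.

The law of $Z$ is invariant under translations and under the time reversal $(s,x;t,y)\mapsto(-t,y;-s,x)$. The law of the ratio $Z(s,x;t,y)/g_{t-s}(y-x)$ is invariant under the shears $(s,x)\mapsto(s,x+\beta s)$. For every $p\in\R$, the $p$-th moment of this ratio is bounded uniformly over $0<t-s\le1$ and $x,y\in\R$. Finally, $Z$ is totally positive:
\begin{equation}\label{eq:TP}
Z(s,x;t,y)\,Z(s,x';t,y')\ \ge\ Z(s,x;t,y')\,Z(s,x';t,y)\qquad\text{for }x\le x',\ y\le y'.
\end{equation}

Let $M_{t,y}$ be the random measure on continuous paths $(X_r)_{r\le t}$ with $X_0=y$ that is defined as follows. For $0=r_0<r_1<\dots<r_m=t$, the vector $(X_{r_1},\dots,X_{r_m})$ has density $\prod_jZ(t-r_j,x_j;t-r_{j-1},x_{j-1})$, where $x_0=y$. The ancestral path from $(t,y)$ has law
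\begin{equation}\label{eq:polymer}
Q(dX)=u(0,X_t)\,M_{t,y}(dX)/u(t,y).
\end{equation}
For $\phi$ continuous with compact support, let $\mathcal E_t=\exp(\int_0^t\!\int\phi\,dW-\frac12\int_0^t\!\int\phi^2)$. Then, for measurable $F\ge0$,
\begin{equation}\label{eq:moments}
\E\Big[\mathcal E_t\int F\,dM_{t,y_1}\cdots dM_{t,y_n}\Big]
=\mathsf E\Big[F\exp\Big(\sum_{a<b}\ell_t^{ab}+\sum_a\int_0^t\phi(t-r,X^a_r)\,dr\Big)\Big],
\end{equation}
where under $\mathsf E$ the $X^a$ are independent Brownian motions started at $y_a$. When $F$ depends on finitely many times, this is the Feynman--Kac formula for moments \cite{BC} together with the Cameron--Martin formula. The general case follows by a monotone class argument. In particular, the local times in Definition \ref{def:gen} exist almost surely.

Given the environment, the ancestral path has continuous transition densities, so it is strong Markov. It follows that the genealogy is \emph{consistent}: conditionally on the environment, any subfamily of lineages is the genealogy of the corresponding subsample. Thus each lineage is an ancestral path. Two lineages behave like independent ancestral paths until the time
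\begin{equation}\label{eq:tau}
\tau=\inf\{r\colon c\,\ell^{12}_r>\mathbf e\},
\end{equation}
where $\mathbf e$ is an independent standard exponential variable, and they coincide afterwards.

\subsection{Stationary pairs}\label{sec:pairs}

Let $\beta>0$, and let $Y^-$ and $Y^+$ be independent two-sided Brownian motions with drifts $-\beta$ and $\beta$. Set
\[
V=Y^+-Y^-,\qquad G(x)=\log\int_{-\infty}^xe^{V(z)}dz,\qquad R=G-V,\qquad (F^-,F^+)=(Y^-,\,Y^-+G).
\]
We call $(F^-,F^+)$, or any pair whose increments have the same law, a \emph{stationary pair of slope $\beta$}. We use three facts.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} (O'Connell and Yor \cite{OY}.) The process $F^+$ has the increments of a Brownian motion with drift $\beta$. For each $x$, its increments on $(-\infty,x]$ are independent of $R(x)$. By Dufresne's identity, $e^{-R(x)}$ has the Gamma law with shape $2\beta$ and scale $1$.
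\item\label{P2} (Groathouse, Rassoul-Agha, Sepp\"al\"ainen and Sorensen \cite{GRSS}.) If $(F^-,F^+)$ is independent of $W$, then for each $t>0$ the functions $\log\int e^{F^\pm(z)}Z(0,z;t,\cdot)\,dz$ form a stationary pair of slope $\beta$.
\item\label{P3} If $\log u(0,\cdot)$ is a two-sided Brownian motion with drift $\beta\in\R$, independent of $W$, then the ancestral path from $(t,y)$ satisfies
\[
\E|X_r-y-\beta r|\le Cr^{2/3},\qquad 1\le r\le t,
\]
with a universal constant $C$. For $\beta=0$ this is the theorem of Bal\'azs, Quastel and Sepp\"al\"ainen \cite{BQS}, in the polymer form of \cite{GK}. The general case follows by shear invariance.
\end{enumerate}

\subsection{The directed landscape}\label{sec:DL}

The directed landscape is a random continuous function $\DL(s,x;t,y)$, $s<t$, which satisfies
\[
\DL(s,x;t,y)=\max_z\{\DL(s,x;r,z)+\DL(r,z;t,y)\}\qquad\text{for }s<r<t .
\]
A geodesic is a continuous path along which $\DL$ is additive. We use the following results.
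\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} (Wu \cite{Wu}.) As $T\to\infty$, the function
\[
\DL_T(s,x;t,y)=(L/2)^{-1/2}\big[\log Z(Ts,Lx;Tt,Ly)+(t-s)T/24\big]
\]
converges in law to $\DL$, for the topology of uniform convergence on compact subsets of $\{s<t\}$.
\item\label{L2} (\cite{DOV}.) Almost surely, geodesics exist between all pairs of points. Between two fixed points the geodesic is almost surely unique.
\item\label{L3} (\cite{RV,BSS}.) For fixed $y$, the semi-infinite geodesic $\gamma_y$ of case (E) exists and is almost surely unique, and any two of these geodesics coalesce. For each $S>0$ there is a two-sided Brownian motion $\mathcal B$ of variance $2$, the Busemann function at time $-S$, which is independent of the restriction of $\DL$ to the time interval $[-S,0]$. For $0<s<S$, the pair $(\gamma_y(S),\gamma_y(s))$ is almost surely the unique maximizer of
\begin{equation}\label{eq:var}
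(z,x)\mapsto\mathcal B(z)+\DL(-S,z;-s,x)+\DL(-s,x;0,y).
\end{equation}
\end{enumerate}
In case (E), write $\tau^\infty(y,y')$ for the meeting time of $\gamma_y$ and $\gamma_{y'}$. The symmetries of $\DL$, the continuity of geodesics and \ref{L3} give
\begin{equation}\label{eq:scaling}
\tau^\infty(y,y')\overset{d}{=}|y-y'|^{3/2}\,\tau^\infty(0,1),\qquad 0<\tau^\infty(0,1)<\infty\quad\text{a.s.}
\end{equation}

\section{Duality and uniqueness}\label{sec:duality}

\begin{proof}[Proof of Theorem \ref{th:duality}]
The noise coefficients in \eqref{eq:model} are continuous and have linear growth, and those of the $i$-th equation vanish when $u_i=0$. Weak existence therefore follows from the standard approximation by Lipschitz coefficients; see \cite{Shiga94}, and \cite{DP} for systems.

Take any solution. Since $u_i\le u$ and $u$ solves \eqref{eq:SHE}, we have $\E[u_i(t,x)^p]\le Ce^{|x|}$ on bounded time intervals, for every $p\ge1$. The noise terms of $u_i$ and $u_j$ have covariation density
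\begin{equation}\label{eq:cov}
u_iu_j+c\,(\1_{i=j}\,u_iu-u_iu_j),
\end{equation}
and the covariation density of $u_i$ with $W$ is $u_i$.

Fix $f$ and $\phi$. For a partition $\pi$, let $f_\pi(\bi)=f(i_{\pi(1)},\dots,i_{\pi(n)})$, where $\pi(j)$ is the least element of the block of $j$. Define
\[
m_\pi(t,x_1,\dots,x_n)=\E\Big[\mathcal E_t\sum_\bi f_\pi(\bi)\prod_au_{i_a}(t,x_a)\Big].
\]
The processes $r\mapsto\int g_{t-r}(x_a-z)u_{i_a}(r,z)\,dz$ are martingales. Apply It\^o's formula to their product multiplied by $\mathcal E_r$, and use \eqref{eq:cov}. This shows that the family $(m_\pi)$ is a mild solution of
\begin{equation}\label{eq:system}
\partial_tm_\pi=\sum_a\big(\tfrac12\partial_{x_a}^2+\phi(t,x_a)\big)m_\pi+\sum_{a<b}\delta(x_a-x_b)\,m_\pi+c\sideset{}{^*}\sum_{a<b}\delta(x_a-x_b)\,(m_{\pi^{ab}}-m_\pi).
\end{equation}
The starred sum runs over the pairs of least elements of blocks of $\pi$, and $\pi^{ab}$ is obtained by merging the two corresponding blocks. The other pairs do not contribute to it. Indeed, for such a pair $f_\pi$ does not depend on one of $i_a,i_b$, and the bracket in \eqref{eq:cov} vanishes when summed over either index.

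The finite linear system \eqref{eq:system} has at most one mild solution bounded by $C\exp(\sum|x_a|)$ on bounded time intervals. This follows from Gronwall's lemma and the bound
\[
\int g_r(x-z)g_r(x'-z)\,e^{2|z|}dz\le Cr^{-1/2}e^{|x|+|x'|},
\]
valid for bounded $r$. By the Feynman--Kac formula, the solution is obtained by running $n$ independent Brownian motions from $x_1,\dots,x_n$, together with the merging rule of Definition \ref{def:gen} started from $\pi$:
\[
m_\pi(t,x_1,\dots,x_n)=\mathsf E\Big[e^{\sum_{a<b}\ell_t^{ab}+\sum_a\int_0^t\phi(t-r,X^a_r)dr}\sum_\bi f_{\Pi_t}(\bi)\prod_au_{i_a}(0,X^a_t)\Big].
\]
Take for $\pi$ the partition into singletons and compare with \eqref{eq:moments}. The variables $\mathcal E_t$ span a dense subspace of the square-integrable functionals of $W$ on $[0,t]$, and the later increments of $W$ are independent of the past. Hence
\[
\E\Big[\sum_\bi f(\bi)\prod_au_{i_a}(t,y_a)\,\Big|\,W\Big]
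=\int\mathsf E\Big[\sum_\bi f_{\Pi_t}(\bi)\prod_au_{i_a}(0,X^a_t)\,\Big|\,X^1,\dots,X^n\Big]\prod_aM_{t,y_a}(dX^a).
\]
Dividing by $\prod_au(t,y_a)$ and using \eqref{eq:polymer} gives \eqref{eq:duality}.

The frequencies are bounded and continuous, so \eqref{eq:duality} determines their conditional law at time $t$ given $W$. The density $u$ is a function of $W$ and $u(0,\cdot)$. Thus the one-dimensional distributions of a solution are determined by its initial state. This yields uniqueness in law and the Markov property \cite[Theorem 4.4.2]{EK}. Finally, a positive multiple of a solution of \eqref{eq:model} is again a solution, so uniqueness gives self-similarity of index $0$.
\end{proof}

\section{Technical lemmas}\label{sec:tech}

Our first lemma traps the increments of a profile between those of a stationary pair, whatever the initial condition inside a window of size $L$. Note that $T=L^{3/2}/\sqrt2$.

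\begin{lemma}[Comparison]\label{le:comparison}
Fix $a,K,\delta>0$. For all sufficiently large $\lambda$, the following holds for all large $T$ and all $t\ge aT$. Let $(F^-,F^+)$ be a stationary pair of slope $\beta=\lambda L^{-1/2}$, independent of $W$, and let $f^\pm=\log\int e^{F^\pm(z)}Z(0,z;t,\cdot)\,dz$. With probability at least $1-\delta$, for every nonzero finite measure $v$ on $[-KL,KL]$, the function $f=\log\int v(dz)Z(0,z;t,\cdot)$ satisfies, for $x<x'$,
\begin{align*}
f(x')-f(x)&\le f^+(x')-f^+(x)+\log2&&\text{if }x\ge-KL,\\
f(x')-f(x)&\ge f^-(x')-f^-(x)-\log2&&\text{if }x'\le KL.
\end{align*}
\end{lemma}

\begin{proof}
Let $\kappa^\pm_x(dz)=e^{F^\pm(z)-f^\pm(x)}Z(0,z;t,x)\,dz$. This is the conditional law of the endpoint of the ancestral path from $(t,x)$ when the initial density is $e^{F^\pm}$. For $t\ge aT$ and large $\lambda$, the shift $\beta t$ is a large multiple of both $L$ and $t^{2/3}$. By \ref{P3} and Markov's inequality, with probability at least $1-\delta$,
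\[
\kappa^+_{-KL}\big([KL,\infty)\big)\ge\tfrac12\qquad\text{and}\qquad\kappa^-_{KL}\big((-\infty,-KL]\big)\ge\tfrac12 .
\]
By \eqref{eq:TP}, the measures $\kappa^\pm_x$ are stochastically increasing in $x$. So on this event $\kappa^+_x([KL,\infty))\ge\frac12$ for all $x\ge-KL$.

For $z_0\le KL\le z$ and $x<x'$, \eqref{eq:TP} reads
\[
Z(0,z_0;t,x')\,Z(0,z;t,x)\le Z(0,z_0;t,x)\,Z(0,z;t,x').
\]
Integrate against $v(dz_0)$, and against $e^{F^+(z)}dz$ over $z\ge KL$. We get
\[
e^{f(x')+f^+(x)}\,\kappa_x^+\big([KL,\infty)\big)\le e^{f(x)+f^+(x')},
\]
which is the first inequality. The second is symmetric.
\end{proof}

From now on we shift time, so that the sample is taken at time $0$ and the population is founded at time $-ST$, for a fixed $S>0$. An ancestral path $X_t$ then gives a position at time $-t$. We call the initial densities $u(-ST,\cdot)$, which may depend on $T$, \emph{confined} if they are bounded, measurable, of positive integral, independent of the later noise, and zero outside $[-K_0L,K_0L]$, for a constant $K_0$. We always take $K_0$ larger than all the $|y_j|$.

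\begin{lemma}[Tightness]\label{le:tight}
Let the initial densities be confined, let $X$ be the ancestral path from $(0,Ly)$, and let $t=t_T$ satisfy $t/T\to s\in(0,S)$. Then $L^{-1}X_t$ is tight.
\end{lemma}

\begin{proof}
Given the noise and the endpoint $X_{ST}=z$, the law of $X_t$ does not depend on the initial density. By \eqref{eq:TP}, it is stochastically increasing in $z$. Let $Q^+$ be the law of the ancestral path, in the same noise, when the initial log-density is an independent Brownian motion with drift $\lambda L^{-1/2}$. Then
\[
Q^+(X_t>KL)\ \ge\ Q^+(X_{ST}\ge K_0L)\;Q(X_t>KL).
\]
By \ref{P3}, we can choose $\lambda$ such that $Q^+(X_{ST}\ge K_0L)\ge\frac12$ with probability at least $1-\delta$. We can then choose $K$ such that $\E\,Q^+(X_t>KL)\le\delta$. Hence $\P(X_t>KL)\le3\delta$. The lower tail is symmetric.
\end{proof}

\begin{lemma}[Localization]\label{le:loc}
Fix $\eps,\lambda>0$. Let $\Phi$ be a Brownian motion with variance $2$ and drift $-2\lambda L^{-1/2}$ on an interval $I$ of length $2\eps L$, and let $\nu$ be the probability density $e^\Phi/\int_Ie^\Phi$ on $I$. Then $\sup_I\nu$ is tight as $T\to\infty$, and
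\[
\lim_{\rho\to\infty}\limsup_{T\to\infty}\E\,\nu^{\otimes2}\big(|x-x'|>\rho\big)=0 .
\]
\end{lemma}

\begin{proof}
The Cameron--Martin density that removes the drift is bounded in $L^2$, so we may assume that the drift is zero. Let $m$ be the location of the maximum of $\Phi$. Given $m$, the two pieces $(\Phi(m)-\Phi(m\pm\cdot))/\sqrt2$ are independent Brownian meanders \cite{Denisov}. One of them has length at least $\eps L$.

By Imhof's relation \cite{Imhof}, a meander of length $l$ has density $\sqrt{\pi l/2}/B_l$ with respect to a three-dimensional Bessel process $B$ started at $0$. The law of this density does not depend on $l$, so these densities are uniformly integrable. Almost surely, $\int_0^1e^{-\sqrt2B}>0$, and $\int_\rho^\infty e^{-\sqrt2B}\to0$ as $\rho\to\infty$. Therefore $\sup\nu=1/\int_Ie^{\Phi-\Phi(m)}$ is tight, and $\nu(|x-m|>\rho/2)$ is small in probability for large $\rho$, uniformly in large $T$.
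\end{proof}

The last lemma bounds the chance that two nearby lineages merge within one unit of time. For $x,x'\in\R$ and a function $v\ge0$, write
\[
N_v(F)=\iint F(X^1,X^2)\,v(X^1_1)\,v(X^2_1)\,M_{1,x}(dX^1)\,M_{1,x'}(dX^2),\qquad \ell=\ell^{12}_1 .
\]

\begin{lemma}[One unit of time]\label{le:unit}
Fix $b,\rho>0$. Let $\overline v(z)=e^{b|z-x|}$ and $\underline v=\1_{[x-1,x+1]}$, and set
\[
\Theta(x,x')=N_{\overline v}(1)\big/N_{\underline v}(1-e^{-c\ell}).
\]
Then $\sup_{|x-x'|\le\rho}\E\,\Theta(x,x')<\infty$.
\end{lemma}

\begin{proof}
We may take $x=0$. All the bounds below are uniform in $|x'|\le\rho$. Since $\ell^2/(1-e^{-c\ell})\le\ell^2+\ell/c$, the Cauchy--Schwarz inequality gives
\[
\Theta\le N_{\overline v}(1)\;N_{\underline v}(\ell^2+\ell/c)\;N_{\underline v}(\ell)^{-2}.
\]
Brownian local times have all exponential moments. So, by \eqref{eq:moments}, the first two factors have bounded moments of all positive orders. It remains to bound the negative moments of $N_{\underline v}(\ell)$.

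As $\eta\to0$, the integrals $\int_0^1g_\eta(X^1_r-X^2_r)\,dr$ converge to $\ell$ in $L^2$ of the Wiener measure. By \eqref{eq:moments}, their images under $N_{\underline v}$ converge in $L^1(\P)$. Fatou's lemma and the continuity of $Z$ now give
\[
N_{\underline v}(\ell)\ge\int_{1/4}^{3/4}\!dr\int_0^1\!dz\;Z(r,z;1,0)\,Z(r,z;1,x')\Big(\int_{-1}^1Z(0,w;r,z)\,dw\Big)^2 .
\]
Each factor $Z$ on the right has bounded negative moments of all orders on the domain of integration. Jensen's and H\"older's inequalities finish the proof.
\end{proof}

\section{Coalescence of nearby lineages}\label{sec:key}

Let $X^1$ and $X^2$ be conditionally independent ancestral paths from $(0,Ly_1)$ and $(0,Ly_2)$. Let $\chi_t(x,x')$ be the conditional probability, given the environment, that two distinct lineages located at $x$ and $x'$ at time $-t$ merge within one more unit of time. By \eqref{eq:polymer} and \eqref{eq:tau},
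\begin{equation}\label{eq:chi}
\chi_t(x,x')=N_v(1-e^{-c\ell})\big/N_v(1),\qquad v=u(-t-1,\cdot),
\end{equation}
where $N_v$ is now built from the noise in the time interval $(-t-1,-t]$.

\begin{proposition}\label{prop:key}
Let the initial densities be confined, and let $t=t_T$ satisfy $t/T\to s\in(0,S)$. Then
\[
\lim_{\eps\to0}\limsup_{T\to\infty}\P\Big(|X^1_t-X^2_t|\le\eps L,\ \ \chi_t(X^1_t,X^2_t)<T^{-3/4}\Big)=0 .
\]
\end{proposition}

\begin{proof}
Given the environment, $X^j_t$ has a density $q_j$ proportional to $e^{\Phi_j}$, where
\[
\Phi_j(x)=\log u(-t,x)+\log Z(-t,x;0,Ly_j).
\]
We will show that, on the intervals of length $2\eps L$ that the paths visit, $\Phi_1$ and $\Phi_2$ agree with one and the same Brownian motion up to a bounded error.

\medskip
\noindent{\bf Step 1: Comparison.}
Fix $\delta>0$. By Lemma \ref{le:tight} there is $K\ge K_0+2$ such that $\P(|X^j_t|>(K-2)L)\le\delta$ for $j=1,2$ and all large $T$.

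Take two stationary pairs of slope $\beta=\lambda L^{-1/2}$, independent of each other and of the environment. Let the first evolve forward in time from $-ST$ to $-t$, and call the result $(h^-,h^+)$. Let the second evolve backward from $0$ to $-t$, that is, with the kernel $Z(-t,\cdot\,;0,\cdot)$, and call the result $(f^-,f^+)$. These evolutions use disjoint parts of the noise. By \ref{P2} and time reversal, they produce two independent stationary pairs. Put $\Phi^\pm=h^\pm+f^\pm$.

We apply Lemma \ref{le:comparison} three times: to $\log u(-t,\cdot)$, to $\log Z(-t,\cdot\,;0,Ly_j)$, and to $\log u(-t-1,\cdot)$. For the last one we use the first pair evolved up to time $-t-1$. For a large enough $\lambda$, now fixed, all three conclusions hold on an event $A$ of probability at least $1-3\delta$. On $A$, for $-KL\le x<x'\le KL$ and $j=1,2$,
\begin{equation}\label{eq:sandwich}
\Phi^-(x')-\Phi^-(x)-\log4\ \le\ \Phi_j(x')-\Phi_j(x)\ \le\ \Phi^+(x')-\Phi^+(x)+\log4 .
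\end{equation}

\medskip
\noindent{\bf Step 2: The paths avoid the points where $\Phi^+$ and $\Phi^-$ separate.}
Let $\eps<1/2$. A \emph{cell} is an interval $I=[x_0,x_1]\subset[-(K-1)L,(K-1)L]$ with $x_0\in\eps L\mathbb Z$ and $x_1=x_0+2\eps L$. There are at most $2K/\eps$ cells. Call $I$ \emph{heavy} if $q_1(I)\ge1/T$. Call it \emph{flat} if the nondecreasing function $\Phi^+-\Phi^-$ increases by at most $2$ on $I$. We claim that, uniformly in the cell $I$,
\begin{equation}\label{eq:claim}
\limsup_{T\to\infty}\P\big(A,\ I\text{ is heavy and not flat}\big)\le C_\lambda\,\eps^{3/2}.
\end{equation}

Represent $(f^-,f^+)$ by $Y^\pm,V,G,R$ as in section \ref{sec:pairs}, and represent $(h^-,h^+)$ by independent copies $\tilde Y^\pm,\tilde V,\tilde G,\tilde R$. Let $\omega$ be the sum of the oscillations on $I$ of the four Brownian motions $Y^\pm,\tilde Y^\pm$. Define
\[
D_1=R(x_0)\wedge\tilde R(x_0),\qquad
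D_2=\log\int_{x_1}^{x_1+L}e^{\Phi^-(x)-\Phi^-(x_1)}dx,\qquad
D_3=\log\int_{x_0-L}^{x_0}e^{\Phi^+(x)-\Phi^+(x_0)}dx .
\]
We show that the event in \eqref{eq:claim} forces all three variables to be small. First,
\begin{equation}\label{eq:Gincr}
G(x_1)-G(x_0)=\log\Big(1+e^{-R(x_0)}\int_Ie^{V-V(x_0)}\Big)\le\log\big(1+Le^{\omega-R(x_0)}\big),
\end{equation}
and the same holds for $\tilde G$. If $I$ is not flat, then $G$ or $\tilde G$ increases by more than $1$ on $I$. Hence $D_1\le\omega+\log L$.

Next, suppose that $A$ holds and that $I$ is heavy. Then $\int_Je^{\Phi_1}\le T\int_Ie^{\Phi_1}$ for every interval $J$. Exponentiate the left inequality in \eqref{eq:sandwich} and integrate it over $x\in I$ and $x'\in[x_1,x_1+L]$. Do the same with the right inequality over $x\in[x_0-L,x_0]$ and $x'\in I$. This gives
\[
\int_{x_1}^{x_1+L}e^{\Phi^-}\le4T\int_Ie^{\Phi^-},\qquad\int_{x_0-L}^{x_0}e^{\Phi^+}\le4T\int_Ie^{\Phi^+}.
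\]
The oscillation of $\Phi^-$ on $I$ is at most $\omega$. If $D_1\ge0$, then by \eqref{eq:Gincr} the oscillation of $\Phi^+$ on $I$ is at most $3\omega+2\log(2L)$. Altogether, the event in \eqref{eq:claim} is contained in
\begin{equation}\label{eq:three}
\{D_1<0\}\ \cup\ \{\max(D_1,D_2,D_3)\le3\omega+C\log T\}.
\end{equation}

The four variables $\omega,D_1,D_2,D_3$ are independent. Indeed, $(D_1,D_3)$, $\omega$ and $D_2$ are functions of the increments of $Y^\pm,\tilde Y^\pm$ to the left of $I$, on $I$, and to the right of $I$, respectively. Moreover, $D_3$ depends only on the increments of $f^+$ and $h^+$ to the left of $x_0$. So it is independent of $D_1$ by \ref{P1}.

We now divide by $\sqrt L$ and let $T\to\infty$.
\begin{itemize}
\item By the Gamma law in \ref{P1}, $L^{-1/2}D_1$ converges in law to an exponential variable with rate $4\lambda$. In particular $\P(D_1<0)\to0$.
\item By Brownian scaling and Laplace's principle, both $L^{-1/2}D_2$ and $L^{-1/2}D_3$ converge in law to $\max_{0\le x\le1}(\sqrt2B_x-2\lambda x)$, where $B$ is a standard Brownian motion.
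\item The law of $L^{-1/2}\omega$ does not depend on $T$, and its third moment is at most $C_\lambda\eps^{3/2}$.
\end{itemize}
Each of the three limit variables is at most $z$ with probability at most $C_\lambda z$. By independence, the upper limit of the probability of \eqref{eq:three} is at most $C_\lambda\E(L^{-1/2}\omega)^3$. This proves \eqref{eq:claim}. Summing over the cells,
\begin{equation}\label{eq:allflat}
\limsup_{T\to\infty}\P\big(A,\ \text{some heavy cell is not flat}\big)\le C_\lambda K\sqrt\eps .
\end{equation}

\medskip
\noindent{\bf Step 3: Reduction to a Brownian Gibbs measure.}
For a cell $I$, let $\nu_I=\1_Ie^{\Phi^-}/\int_Ie^{\Phi^-}$. If $A$ holds and $I$ is flat, \eqref{eq:sandwich} shows that the oscillation of $\Phi_j-\Phi^-$ on $I$ is at most $2+\log4$. Hence $q_j\le4e^2\nu_I$ on $I$, for $j=1,2$.

Two points of $[-(K-2)L,(K-2)L]$ at distance at most $\eps L$ lie in a common cell. Also, the probability that $X^1_t$ lies in a cell that is not heavy is at most $2K/(\eps T)$. Together with \eqref{eq:allflat}, this bounds the upper limit in $T$ of the probability in the statement by
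\begin{equation}\label{eq:reduction}
5\delta+C_\lambda K\sqrt\eps+16e^4\limsup_{T\to\infty}\sum_I\E\big[\1_A\,\nu_I^{\otimes2}(\chi_t<T^{-3/4})\big].
\end{equation}
It remains to show that each term of the last sum tends to $0$. The proposition then follows by letting $\eps\to0$, and then $\delta\to0$.

\medskip
\noindent{\bf Step 4: The chance of merging.}
Let $F$ be a two-sided Brownian motion whose drift has absolute value at most $1$. For $b>1$, $w>0$ and each $x$,
\[
\P\big(|F(z)-F(x)|>b|z-x|+w\ \text{ for some }z\big)\le4e^{-2(b-1)w}.
\]
Take $b=301$ and $w=\frac1{300}\log T$, and use a union bound over the integers $x$ with $|x|\le KL+1$. With probability tending to one,
\[
|F(z)-F(x)|\le b|z-x|+b+\tfrac1{150}\log T\qquad\text{for all real }|x|\le KL\text{ and }z\in\R .
\]
Apply this to both members of the stationary pair at time $-t-1$, and use the third comparison of Step 1. On $A$, outside an event of vanishing probability, $v=u(-t-1,\cdot)$ then satisfies
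\[
v(z)\le T^{1/100}e^{b|z-x|}v(x)\qquad\text{for all }|x|\le KL,\ z\in\R .
\]
Exchanging $x$ and $z$ gives $v(z)\ge T^{-1/100}e^{-b}v(x)$ when $x\in I$ and $|z-x|\le1$. Since $N_v(F)$ is increasing in $v$ for $F\ge0$, \eqref{eq:chi} yields
\[
1/\chi_t(x,x')\le e^{2b}\,T^{1/25}\,\Theta(x,x'),\qquad x\in I,
\]
with $\Theta$ as in Lemma \ref{le:unit}, shifted in time. So $\chi_t<T^{-3/4}$ implies $\Theta>e^{-2b}T^{0.71}$. For any $\rho>0$ we get
\[
\nu_I^{\otimes2}(\chi_t<T^{-3/4})\le\nu_I^{\otimes2}(|x-x'|>\rho)+(\sup\nu_I)^2\,\mathrm{Leb}\big\{(x,x')\in I^2\colon|x-x'|\le\rho,\ \Theta>e^{-2b}T^{0.71}\big\}.
\]
By Lemma \ref{le:unit} and Markov's inequality, the Lebesgue measure on the right has expectation at most $C_\rho LT^{-0.71}$. This tends to $0$ because $L$ is of order $T^{2/3}$. Lemma \ref{le:loc} applies to $\nu_I$. It shows that the second term tends to $0$ in probability, and that the first is small for large $\rho$. The left side is bounded by $1$, so the last term of \eqref{eq:reduction} vanishes.
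\end{proof}

A chance of $T^{-3/4}$ per unit of time is enough, because many more than $T^{3/4}$ attempts are available. Let $J$ be the set of integers in $[sT-T^{7/8},sT-1]$. Let $H_\eps$ be the event that $|X^1_t-X^2_t|\le\eps L$ for at least half of the times $t\in J$. Recall the coalescence time $\tau$ from \eqref{eq:tau}.

\begin{corollary}\label{cor:key}
Let $0<s<S$. If the initial densities are confined, or if the population is at equilibrium, then
\[
\lim_{\eps\to0}\limsup_{T\to\infty}\P\big(H_\eps,\ \tau>sT\big)=0 .
\]
\end{corollary}

\begin{proof}
Suppose first that the initial densities are confined. Call $t\in J$ \emph{good} if $\chi_t(X^1_t,X^2_t)\ge T^{-3/4}$. Proposition \ref{prop:key} holds along every sequence $t_T\in J$, hence uniformly over $J$. By Markov's inequality, the probability that $H_\eps$ holds while fewer than $|J|/4$ times are good tends to $0$, as $T\to\infty$ and then $\eps\to0$.

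Let $n_t$ be the number of good times strictly before the integer $t$. Given the environment, the Markov property of $(X^1,X^2)$ shows that $\1_{\tau>t}\,(1-T^{-3/4})^{-n_t}$ is a supermartingale. Therefore
\[
\P\big(\tau>sT,\ \text{at least }|J|/4\text{ times are good}\big)\le(1-T^{-3/4})^{|J|/4}\longrightarrow0 .
\]

At equilibrium, condition both paths to end in $[-K_0L,K_0L]$. By \eqref{eq:polymer}, they become the ancestral paths for the initial density restricted to this interval, which is confined. By \ref{P3}, the probability that one of them ends outside the interval is at most $C/(K_0-\max_j|y_j|)$. Let $K_0\to\infty$.
\end{proof}

\section{Convergence of the genealogy}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{th:main}]
In case (F) take $S=1$. In case (E) take any finite $S$ larger than the times under consideration, and set
\[
\mathcal B_T(z)=(L/2)^{-1/2}\log\frac{u(-ST,Lz)}{u(-ST,0)} .
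\]
This is a two-sided Brownian motion of variance $2$, independent of the noise after time $-ST$.

Fix a sequence $T\to\infty$. By \ref{L1} and Skorokhod's representation theorem, we may couple the environments so that $\DL_T\to\DL$ almost surely, locally uniformly for times in $[-S,0]$. In case (E) we also arrange that $\mathcal B_T\to\mathcal B$ locally uniformly, with $\mathcal B$ as in \ref{L3}. We sample the genealogies conditionally on these environments, and prove convergence in probability.

\medskip
\noindent{\bf Step 1: Positions.}
Let $X$ be an ancestral path from $(0,Ly)$, and let $t/T\to s\in(0,S)$. We claim that
\begin{equation}\label{eq:position}
L^{-1}X_t\longrightarrow\gamma_y(s)\quad\text{in probability.}
\end{equation}
In case (F), the conditional density of $L^{-1}X_t$ at $x$ is proportional to
\[
\int u(-T,z)\exp\Big\{\sqrt{L/2}\,\big[\DL_T(-1,z/L;-t/T,x)+\DL_T(-t/T,x;0,y)\big]\Big\}\,dz .
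\]
Here $z$ ranges over a fixed compact set. So the bracket converges to $\DL(-1,0;-s,x)+\DL(-s,x;0,y)$, uniformly in $z$ and locally uniformly in $x$. By \ref{L2}, this limit has the unique maximizer $\gamma_y(s)$. By Laplace's principle, the conditional law restricted to a compact interval containing $\gamma_y(s)$ in its interior concentrates at $\gamma_y(s)$. Lemma \ref{le:tight} controls the mass outside large intervals, and \eqref{eq:position} follows.

In case (E), the conditional density of $L^{-1}(X_{ST},X_t)$ at $(z,x)$ is proportional to
\[
\exp\Big\{\sqrt{L/2}\,\big[\mathcal B_T(z)+\DL_T(-S,z;-t/T,x)+\DL_T(-t/T,x;0,y)\big]\Big\}.
\]
The bracket converges locally uniformly to the function \eqref{eq:var}. The same argument applies, with uniqueness given by \ref{L3} and tightness by \ref{P3}.

Each lineage is an ancestral path. Hence $L^{-1}\Gamma^j_{sT}\to\gamma_{y_j}(s)$ in probability, for each $j$ and $s$.

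\medskip
\noindent{\bf Step 2: Partitions.}
By consistency it is enough to consider two lineages. Fix $s\in(0,S)$, and let $B$ be the event $\{\gamma_{y_1}(s)=\gamma_{y_2}(s)\}$.

Outside $B$, Step 1 shows that the two lineages are at different positions at time $sT$, with probability tending to one. They have therefore not merged, and $\P(B^c,\tau\le sT)\to0$.

On $B$, represent the lineages by independent ancestral paths as in \eqref{eq:tau}. For every $\eps>0$, \eqref{eq:position} applied along arbitrary sequences $t_T\in J$ gives
\[
\max_{t\in J}\P\big(B,\ |X^1_t-X^2_t|>\eps L\big)\longrightarrow0 .
\]
So $\P(B\setminus H_\eps)\to0$ by Markov's inequality. Letting $\eps\to0$ in Corollary \ref{cor:key}, we obtain $\P(B,\tau>sT)\to0$. Thus $\Pi_{sT}=\Pi^\infty_s$ with probability tending to one.

\medskip
\noindent{\bf Step 3: Conclusion.}
The partitions become coarser as $s$ increases, so their convergence at every fixed time implies the convergence of the truncated coalescence times. In case (E), $S$ is arbitrary and the limiting times are finite, so the truncation can be removed.

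All the limits above hold in probability, and they are functions of the limiting environment. They therefore hold simultaneously for finitely many conditionally independent copies of the genealogy. Since $u$ is strictly positive, \eqref{eq:SHE} recovers $W$ from $u$. Conditioning on the environment is thus the same as conditioning on the total density, and the last statement follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
i) Take $L=d$, that is $T=d^{3/2}/\sqrt2$. Theorem \ref{th:main} gives $d^{-3/2}\tau_d\Rightarrow\tau^\infty(0,1)/\sqrt2$, which lies in $(0,\infty)$ by \eqref{eq:scaling}.

For the tail, let $n=\lceil Kt^{2/3}/d\rceil$ and sample individuals at $0,d,\dots,nd$. If $K$ is a large enough constant, \ref{P3} shows that the first and last lineages are at different positions at time $t$ with probability at least $1/2$. In that case some pair of neighbours has not merged. By consistency and translation invariance, $n\,\P(\tau_d>t)\ge1/2$. It remains to note that $n\le(K+1)t^{2/3}/d$.

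ii) By \eqref{eq:duality}, a mixed moment $\E\prod_ap_{i_a}(T,Ly_{j_a})$ is the probability that the $a$-th individual of the sample $(Ly_{j_a})_a$ has type $i_a$ for every $a$, when the blocks of $\Pi_T$ receive independent types with law $\theta$. Theorem \ref{th:main} allows repeated positions, and these lie in the same block of $\Pi_1^\infty$. The moment therefore converges to $\E\prod_a\1_{C_{j_a}=i_a}$. The variables are bounded, so they converge in law.

iii) Consider the event that a coalescent visits a partition with three blocks of distinct sizes, and leaves it by merging only the two largest blocks. For a $\Xi$-coalescent this event has probability at most $1/3$, because the next jump is exchangeable in the three blocks.

Now spread the masses $\frac12,\frac13,\frac16$ uniformly on $[0,\eta]$, $[1,1+\eta]$ and $[\rho,\rho+\eta]$. Fix $n$ so large that, with probability at least $0.9$, these intervals contain strictly decreasing and positive numbers of sample points. Let $\eta\to0$ and $\rho\to\infty$. By \eqref{eq:scaling}, with probability tending to one, the geodesics first merge within each group, and then the first two groups merge before either meets the third. For small $\eta$ and large $\rho$, the event above has probability greater than $1/2$ for $\Pi^\infty$.
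\end{proof}

\end{document}
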